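# Reconfiguration of Hamiltonian Cycles and Paths in Rectangular Grid Graphs: A Proof by Height Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be an $m\times n$ grid graph with $m\le n$. Kazazi proved that any two Hamiltonian cycles of $G$ are joined by at most $n^2m$ valid double-switch moves. We give a short proof that improves the bound to $m^2n$. A Hamiltonian cycle assigns an integer height to each unit square. As long as the heights are not flat, a suitably chosen highest or lowest square admits a local move that flattens them further. Two flat cycles are then joined by an exchange argument. We also reprove the extension to Hamiltonian paths, again with a smaller bound.

## Introduction

The *$m\times n$ grid graph* $G$ is the subgraph of the square lattice induced by a rectangle of $m$ by $n$ vertices. We assume $2\le m\le n$. Unit squares of the lattice are called *boxes*. Let $H$ be a Hamiltonian cycle or path of $G$. A box is *switchable* if the sides it has in $H$ are exactly two opposite ones, and a *switch* replaces them by the other two. A *double-switch* $X\mapsto Y$ switches $X$ and then $Y$. A move is *valid* if its result is again a Hamiltonian cycle or path, respectively.

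A *flip* is the double-switch of Figure I.1, in any orientation. It takes the adjacent vertices $d,c$ out of the subpath $f,d,c,e$ and inserts them into the edge $ab$, so it is always valid.

```
a───b        a   b
  X          │   │
d───c   →    d───c
│ Y │
f   e        f───e
```
*Fig. I.1. The flip $X\mapsto Y$.*

**Theorem I.1.** Any Hamiltonian cycle of $G$ can be reconfigured into any other by at most $m^2n$ valid double-switch moves.

For paths, one more move is needed. Let $v_1,\dots,v_r$ be a Hamiltonian path in which $v_1$ is adjacent in $G$ to $v_s$, with $s>2$. The *backbite* adding $v_1v_s$ deletes $v_{s-1}v_s$, so that $v_{s-1}$ becomes an end-vertex. All of these moves are reversible.

**Theorem I.2.** Any Hamiltonian path of $G$ can be reconfigured into any other by at most $m^2n+17mn+31n$ valid switch, double-switch and backbite moves.

**Motivation.** Hamiltonian cycles and paths model dense polymers, which are sampled by Markov chains built from such moves [5, 7]. The theorems say that the corresponding chains are irreducible.

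**Related work.** Nishat and Whitesides [6] introduced flips and connected a restricted class of Hamiltonian cycles. Backbites are due to Mansfield [5]. Kazazi proved both theorems in his dissertation [1, Theorems 2.1 and 5.9], with the bounds $n^2m$ and $n^2m+7n^2+10mn+31n$. The cycle case also appears in [2]. Since $m\le n$, the statements above imply his. His proofs, the only earlier ones we know of, work inward through nested rectangles and rest on a long case analysis of cookies and fat paths.

Our height function is the standard one for 2-factors. It is analogous to Thurston's for tilings [9], and Sheffield [8] used it to study switches and Hamiltonicity, following Umans and Lenhart [10]. A single switch disconnects a Hamiltonian cycle, so that theory does not by itself give Theorem I.1. The new step is Lemma 2.3, which lowers the heights by flips.

Proposition 2.2 is an exchange argument of the kind familiar for spanning trees and, from Kotzig [4], for Euler tours. For paths we keep Kazazi's plan of first moving the end-vertices to the boundary, and his notion of a port. Lemma 3.4 is a streamlined version of his turn weakenings [1, Lemma 4.23]. No result of these papers is assumed.

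Section 1 defines heights. Section 2 proves Theorem I.1, in the more general form of Theorem 2.1. Section 3 is needed only for Theorem I.2.

## 1. Structural properties of Hamiltonian cycles and paths

**Notation.** A vertex $(x,y)$ is *black* if $x+y$ is even and *white* otherwise. A box is *even* if its southwest vertex is black and *odd* otherwise. The *boundary* of $G$ is its outer cycle. Each boundary edge lies on one box outside $G$, called its *outer box*. We freely reposition $G$ by lattice symmetries and recolour it accordingly. The numbers $m$ and $n$ always refer to its short and long sides.

In Sections 1 and 2, $H$ is a Hamiltonian cycle, or a Hamiltonian path with both ends on the boundary.

**Lemma 1.1.** $H$ traverses the two edges of a switchable box in opposite directions. Hence a switch splits $H$ into two components, at least one of which is a cycle.

*Proof.* If $H$ is a path, close it by an arc outside $G$. By the Jordan curve theorem, the box lies to the left of both directed edges or to the right of both. $\square$

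### 1.1 Heights

**Definitions.** If $H$ is a path, add to it, at each end-vertex, one lattice edge leading out of $G$. Every vertex of $G$ now has two edges in $H$ and two lattice edges not in $H$.

We give each box meeting $G$ an integer *height* $h$ as follows. When we cross an edge with its black end on our left, $h$ rises by 1 if the edge is in $H$ and falls by 1 otherwise. The four changes around a vertex of $G$ sum to zero, so $h$ is well defined up to an additive constant. We take $h$ to be even on even boxes. Repositioning $G$ replaces $h$ by $\pm h$ plus a constant.

**Observation 1.2.** A neighbour of an even box is lower than that box exactly when their common side is a horizontal edge in $H$ or a vertical edge not in $H$. For an odd box, interchange horizontal and vertical. Thus $h$ determines $H$, and a box is switchable exactly when its four neighbours are all lower or all higher. Switching it changes its height by 2 and changes no other height. $\square$

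### 1.2 Levels

**Definition.** Orient the boundary clockwise. The *level* of a boundary edge is the height of its outer box, minus $\frac12$ if the edge starts at a black vertex and plus $\frac12$ if it starts at a white one.

**Lemma 1.3.** Going clockwise, the level changes only at corners and end-vertices. It changes by $+1$ at a black corner, $-1$ at a white corner, $-2$ at a black end-vertex and $+2$ at a white end-vertex. For an end-vertex at a corner, the two changes add.

*Proof.* Passing a white boundary vertex, we cross one outward edge, or two at a corner, with the black end on our left. Each crossing contributes $-1$, or $+1$ if that edge was added to $H$. The correction term goes from $-\frac12$ to $+\frac12$, contributing a further $+1$. At a black vertex all signs are reversed. $\square$

**Lemma 1.4.** If every outer box has height within $C$ of an integer $c$, then
$$\sum_{X\text{ a box of }G}|h(X)-c|\;\le\; n\left(\tfrac{m^2}{4}+C(m-1)\right).$$

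*Proof.* The boxes form $n-1$ lines of $m-1$ boxes each. The $i$th box of a line contributes at most $C+\min(i,m-i)$, and $\sum_i\min(i,m-i)\le m^2/4$. $\square$

## 2. Reconfiguration algorithm for Hamiltonian cycles

If $e$ is a boundary edge of a Hamiltonian cycle $H$, the path $H-e$ is called a Hamiltonian *$e$-cycle*.

**Theorem 2.1.** Let $H$ and $K$ be two Hamiltonian cycles of $G$, or two Hamiltonian $e$-cycles with the same $e$. Then $H$ can be reconfigured into $K$ by at most
$$N=n\left(\tfrac{m^2}{4}+\tfrac52(m-1)\right)\le m^2n$$
valid double-switch moves.

**Overview of the strategy.** Call $H$ *flat* if every box of $G$ has height $-1$, $0$ or $1$. Flat cycles serve as our canonical forms. We first join any two of them, and then show that flips make every cycle flat.

### 2.1 Canonical forms

**Proposition 2.2.** Let $H$ and $K$ be flat, with equal heights on the outer boxes. Suppose that their heights differ on $d$ boxes. Then $d/2$ valid double-switch moves, which switch only these boxes, reconfigure $H$ into $K$.

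*Proof.* A box on which the heights differ has height $1$ in one of $H,K$ and $-1$ in the other. So it is odd, its neighbours have height $0$ in both, and it is switchable. No two odd boxes share a side, and $K$ is obtained from $H$ by switching these $d$ boxes.

Switch one of them, $X$. By Lemma 1.1 this gives two components. Since $K$ is connected, some edge of $K$ joins them. That edge is a side of another of the $d$ boxes, $Y$, which therefore has one edge in each component. Switching $Y$ merges the components, so $X\mapsto Y$ is valid. The result is flat and differs from $K$ on $d-2$ boxes. Repeat. $\square$

### 2.2 The flattening algorithm

**Lemma 2.3.** Suppose that the levels are at most $-\frac12$ on the south side, at most $\frac12$ on the west and east sides, and at most $\frac32$ on the north side. Let $M$ be the greatest height of a box of $G$. If $M\ge2$, there is a flip that lowers a box of height $M$ and a box of height $M-1$ by 2 each.

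*Proof.* The outer boxes have height at most $0$ on the south, at most $1$ on the west and east, and at most $2$ on the north. So a box of $G$ of height $M$ is higher than its four neighbours.

*CASE 1: $M$ is even.* Let $X$ be a southernmost box of $G$ of height $M$. It is switchable, with its horizontal sides in $H$. The box $Y$ just south of $X$ has height $M-1\ge1$, so it is a box of $G$.

The other three neighbours of $Y$ lie in rows south of $X$. None of them has height $M$: for boxes of $G$ this holds by the choice of $X$, and for outer boxes by the bounds above. So all three have height $M-2$. By Observation 1.2, the west and east sides of $Y$ are in $H$ and its south side is not. Thus $X\mapsto Y$ is a flip, and it lowers both boxes.

*CASE 2: $M$ is odd.* Now $M\ge3$, so no outer box has height $M$, and none on the west has height $M-1$. Let $X$ be a westernmost box of height $M$, let $Y$ be the box just west of it, and argue as in Case 1. $\square$

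**Definition.** We call $H$ *balanced* if its levels equal $-\frac12$ on the south side and $\frac12$ on the west side, lie in $[-\frac12,\frac32]$ on the north side, and lie in $[-\frac32,\frac12]$ on the east side.

**Proposition 2.4.** A balanced $H$ can be made flat by at most $\frac n2\left(\frac{m^2}4+2(m-1)\right)$ flips.

*Proof.* If some box of $G$ has height at least $2$, apply Lemma 2.3. Reflection in the line $x=y$ negates heights and levels, exchanges south with west, and exchanges north with east. It therefore preserves balance. So if the least height is $-M\le-2$, the reflected lemma gives a flip raising boxes of heights $-M$ and $-M+1$.

Each of these flips decreases $\sum|h|$ by at least 2. Lemma 1.4, with $c=0$ and $C=2$, gives the bound. $\square$

*Proof of Theorem 2.1.* Let $H$ and $K$ be cycles. Place the southwest corner at the origin and give the south side level $-\frac12$. By Lemma 1.3, both cycles are balanced, with the same levels. Flatten both, join the results by Proposition 2.2, and undo the flips made on $K$. Since $d\le n(m-1)$, this takes at most $N$ moves.

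For $e$-cycles, restore $e$ to both paths, and let $B$ be the box of $G$ on $e$. It suffices to reconfigure the resulting cycles without switching $B$. Place $e$ on the west side. Then $h(B)$ is $0$ if $B$ is even and $1$ if $B$ is odd, for both cycles. So $B$ can be switched only as the box $Y$ of Lemma 2.3, when $B$ is odd and $M=2$.

If the west side has an odd number of vertices, we reflect $G$ top to bottom at the outset, if necessary, so that $B$ is even. Otherwise the north side has level $-\frac12$, and Case 1 works equally well with a northernmost $X$ and the box north of it. The two choices give different boxes $Y$, so one of them avoids $B$.

Finally, $N\le m^2n$ because $3m^2-10m+10>0$. $\square$

## 3. Reconfiguration algorithm for Hamiltonian paths

We bring the end-vertices to the boundary and then slide them along it. Two propositions, proved in Sections 3.2 and 3.3, carry this out. From here on, a *move* is a valid switch, double-switch or backbite.

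If $mn$ is even, the ends of a Hamiltonian path have different colours, and there are two corners of each colour. If $mn$ is odd, the ends and the corners all have the same colour.

**Proposition 3.1.** At most $3mn$ moves turn any Hamiltonian path into one whose ends are adjacent or both on the boundary.

**Proposition 3.2.** Suppose that both ends are on the boundary. Then at most $n\left(\frac{m^2}4+5(m-1)\right)+16n$ moves produce a path of the following kind.

(i) If $mn$ is even, its ends are adjacent.

(ii) If $mn$ is odd, one end is the northeast corner $\kappa$, and the other is $\kappa-(2,0)$ or $\kappa-(0,2)$.

*Proof of Theorem I.2.* Apply these propositions to both given paths, $H$ and $K$.

*CASE 1: $mn$ is even.* Each path is now a Hamiltonian cycle with one edge missing. A backbite shifts the missing edge one step round the cycle, in either direction. Fix an edge $e$ at a corner; it lies in every Hamiltonian cycle. At most $mn/2$ backbites turn each path into an $e$-cycle, and Theorem 2.1 applies.

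*CASE 2: $mn$ is odd.* With the southwest corner at the origin, Lemma 1.3 shows that both paths are balanced. Flatten them. If they have the same ends, Proposition 2.2 finishes the proof.

Otherwise write $[i,j]$ for $\kappa-(i,j)$, and say that $H$ ends at $[2,0]$. The corner box at $\kappa$ has height $0$ and the outer box north of it has height $-1$, so $H$ joins $\kappa$ to $[1,0]$. The degrees of $[1,0]$ and $[0,1]$ then force
$$H=[0,0],[1,0],[1,1],[0,1],[0,2],\dots,[2,0].$$
Apply the backbites adding $[0,0][0,1]$, then $[2,0][1,0]$, then $[1,1][0,1]$. The result has ends $\kappa$ and $[0,2]$. It differs from $H$ only in boundary edges, so it is still flat, and Proposition 2.2 applies.

In either case the number of moves is at most
$$2\left(3mn+n\left(\tfrac{m^2}4+5(m-1)\right)+16n\right)+mn+N=n\left(\tfrac34m^2+\tfrac{39}2m+\tfrac{39}2\right).$$
This is less than $n(m^2+17m+31)$, since $m^2-10m+46>0$. $\square$

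### 3.1 Two recurring configurations

**Definitions.** Let $H=v,\dots,w,v',\dots,u$ be a Hamiltonian path, where $vw$ is an edge of $G$ not in $H$. The *lasso* at $vw$ consists of the cycle $L=v,\dots,w,v$ and the path $P=v',\dots,u$. A *port* is a box with one side in $L$ and the opposite side in $P$.

Suppose that a boundary edge joins a vertex of $L$ to a vertex of $P$. An end of this edge that has degree 2 in $L\cup P$ is not a corner, and it uses both of its other edges. This gives:

> $(*)$ If the end in $P$ is neither $u$ nor $v'$, the box of $G$ on this edge is a port. In all cases, the other boundary edge at the end in $L$ belongs to $L$.

**Lemma 3.3.** In each of the following cases, at most three moves give a Hamiltonian path with the stated ends.

(a) If there is a port, the ends are $v'$ and $u$. The new path is $L\cup P$ with the port switched.

(b) If $u$ is adjacent to a vertex $q\ne w$ of $L$, and $qq'\in L$, the ends are $v'$ and $q'$. The new path is $L\cup P$ with $qq'$ replaced by $qu$.

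(c) Suppose that a box has opposite sides $wv'$ and $aa'\in L$, where $aw$ is also a side and is not in $L$. Then the ends are $a$ and $u$.

*Proof of (b).* The backbites adding $uq$ and then $vw$ give a path that runs along $P$ from $v'$ to $u$, steps to $q$, and goes round $L$. One more backbite, if needed, reverses its direction round $L$.

*Proof of (a) and (c).* Name the opposite sides $aa'\in L$ and $bb'$, where $b$ precedes $b'$ in $H$ and $a$ is adjacent to $b$. In (c) we have $b=w$. Orient $L$ from $a$ to $a'$, and let $y$ be the successor of $w$. The path $H_0=y,\dots,w,v',\dots,u$ that follows this orientation is either $H$ or one backbite away from it.

If $a\ne w$, the box is switchable in $H_0$. Switching it gives the path
$$y,\dots,a,b,\dots,a',b',\dots,u.$$
Here $w$ is preceded by $v'$ in (a) and by $a$ in (c). The backbite adding $yw$ finishes the proof.

If $a=w$, we are in (a) and $y=a'$. Apply the backbite adding $a'b'$ and then, unless $b=v'$, the backbite adding $bw$. $\square$

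**Definitions.** Put $f(x,y)=x+y$. The north and east neighbours of a vertex are its *upper* neighbours, and the edges to them are its *rising* edges. *Lower* neighbours and *falling* edges are defined with south and west.

A *stair* is a sequence of vertices $c_i=c_0+(i,-i)$ of $G$, for $0\le i\le k+1$ with $k\ge1$, such that:

- the *inner* vertices $c_1,\dots,c_k$ have no rising edge in $H$;
- each of $c_0$ and $c_{k+1}$ has a rising edge in $H$.

Its *sector* is the set of vertices $z$ of $G$ with $f(z)\ge f(c_0)$ that are neither west of $c_0$ nor south of $c_{k+1}$.

**Lemma 3.4.** Suppose that no end-vertex $z$ with $f(z)>f(c_0)$ lies in the sector of a stair. Then, after at most $m-3$ flips, the path contains the east edge at $c_0$ or the north edge at $c_{k+1}$. These flips involve only non-inner vertices of the sector.

*Proof.* Take $c_0=(0,0)$. We use induction on the distance from the stair to the northeast corner.

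Suppose that neither edge is in $H$. Then $H$ contains the north edge at $c_0$ and the east edge at $c_{k+1}$. For $0\le i\le k$, the vertex $z_i=c_i+(1,0)$ has no falling edge in $H$, so it has both rising edges. Hence the vertices $d_i=c_i+(1,1)$, for $0\le i\le k+1$, are in $G$, and $d_1,\dots,d_k$ have no rising edges. See Figure 3.1.

```
·    d0
│    │
c0   z0───d1
          │
     c1   z1───d2
               │
          c2   z2───d3

               c3───·
```
*Fig. 3.1. The forced edges when $k=2$.*

We build a new stair on the diagonal $f=2$, with $d_1,\dots,d_k$ among its inner vertices. If $d_0=(1,1)$ has a rising edge, we start it at $d_0$.

Otherwise $d_0$ is joined to $(0,1)$. The vertex $(2,1)$ then has no falling edge, so it has a north edge, and the row $y=2$ is in $G$. Since $(0,1)$ already has two edges, $(0,2)$ has no south edge, and so it has a rising edge. In this case we start the new stair at $(0,2)$.

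The other end is chosen symmetrically. The new sector lies in the old one. By induction and symmetry, we may assume that flips produce the east edge at the first vertex of the new stair. These flips change no edge at a vertex with $f<2$ or at a new inner vertex.

Let $A$ be the box with southwest vertex $(0,0)$. If the new stair starts at $(1,1)$, then $A\mapsto A+(1,0)$ is now a flip. If it starts at $(0,2)$, then $A+(0,1)\mapsto A$ is a flip. Either flip adds the east edge at $c_0$.

Each step of the induction uses one flip and passes from the inner vertex $c_1$ to the inner vertex $c_1+(1,1)$. Inner vertices are off the boundary, so there are at most $m-3$ steps. $\square$

### 3.2 Bringing the end-vertices to the boundary

**Lemma 3.5.** Let $u$ and $v$ be non-adjacent ends of $H$, with $v$ off the boundary. Suppose that either $u$ is off the boundary and $f(u)\ge f(v)$, or $u$ is on the north or east side. Then at most $m$ moves achieve one of the following.

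(i) The number of ends on the boundary increases.

(ii) $f(v)$ increases by 2, while $u$ stays in place or moves along two rising edges.

*Proof.* Choose an upper neighbour $w$ of $v$ with $vw\notin H$, and write $H=v,\dots,v'',w,v',\dots,u$. The backbite adding $vw$ replaces $v$ by $v''$. This suffices if $v''$ is on the boundary or is an upper neighbour of $w$.

We may therefore assume that $v''$ is off the boundary and is the second lower neighbour of $w$. Then $w$ is off the boundary too, and $f(v')=f(v)+2$. Let $L,P$ be the lasso at $vw$. By Lemma 3.3(a), it is enough to produce a port within $m-3$ flips.

Suppose that $u$ has an upper neighbour $q$ in $L$. Then $q\neq w$, since the lower neighbours of $w$ are $v$ and $v''$. As $qu\notin L$, the cycle $L$ contains a rising edge $qq'$, and Lemma 3.3(b) gives (ii). So assume that $u$ has no upper neighbour in $L$.

*CASE 1: Both $L$ and $P$ meet the boundary.* At least two boundary edges join $L$ to $P$.

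At most one of them is at $u$. Otherwise $u$ is not a corner, because its edge in $H$ goes to $P$ or to $w$, and then one of its two boundary neighbours is an upper neighbour in $L$. If $v'\ne u$, at most one of them is at $v'$, because $w$ is off the boundary and $v'$ has a neighbour in $P$.

So by $(*)$, either there is a port, or there is one such edge at each of $u$ and $v'$. In the latter case, $(*)$ and Lemma 3.3(b) put both ends on the boundary.

*CASE 2: $P$ avoids the boundary.* Let $s$ be the maximum of $f$ on $P$, so that $s\ge f(v)+2$. Let $c_1,\dots,c_k$ be a maximal run of consecutive vertices of $P$ on the diagonal $f=s$. It is flanked by vertices $c_0,c_{k+1}$ of $L$.

No vertex of the run is $u$, since its upper neighbours are in $L$. So each is joined in $H$ to both of its lower neighbours, which lie in $P\cup\{w\}$. One of these is a lower neighbour of $c_0$. It is not joined to $c_0$, because $f(v'')<s$. Hence $c_0$ has a rising edge, and likewise so does $c_{k+1}$.

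Lemma 3.4 applies to this stair, and its flips change no edge at $P$ or at $w$. By symmetry, say that they produce the east edge at $c_0$. This edge lies in $L$, opposite the west edge at $c_1$. If the latter edge is in $P$, we have a port. Otherwise it is $wv'$, and Lemma 3.3(c) replaces $v$ by $c_0$, giving (ii).

*CASE 3: $L$ avoids the boundary.* Let $s\le f(v)$ be the minimum of $f$ on $L$. Take a maximal run of consecutive vertices of $L$ on the diagonal $f=s$. Each is joined in $L$ to both of its upper neighbours, and has no falling edge in $H$.

Each of the two flanking vertices lies in $P$ and has an upper neighbour in $L$. It is therefore not $u$. It is not joined to that neighbour, since the only edge of $H$ between $L$ and $P$ is $wv'$, and $f(v')>s$. So it has a falling edge.

We thus have a stair rotated through $180^\circ$. Its sector avoids the north and east sides, because the upper neighbours just mentioned are off the boundary. By the hypothesis on $u$, the sector contains no end-vertex with $f<s$. The flips of Lemma 3.4 change no edge at $L$, and they produce an edge of $P$ opposite an edge of $L$. This is a port. $\square$

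*Proof of Proposition 3.1.* We stop if the ends ever become adjacent. While both ends are off the boundary, apply Lemma 3.5, taking for $v$ an end with the smaller value of $f$. Since $f(u)+f(v)$ grows by at least 2 each time, this takes at most $m+n$ applications.

Then rotate $G$ so that an end on the boundary lies on the north side, and apply the lemma to the other end. The first end stays on the north or east side until both are on the boundary, so at most $(m+n)/2$ applications suffice. In all there are at most $3n$ applications. $\square$

### 3.3 Sliding the end-vertices along the boundary

**Definitions.** Let the ends $u,v$ divide the boundary into an arc $\alpha$ of length at least 3 and an arc $\beta$ of length at least 2. Let $\alpha$ begin $v,w,v'$. The following terms apply symmetrically to $u$.

The end $v$ is *mobile* if one of the following holds:

- $mn$ is odd and $\alpha-v$ contains a corner;
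- $mn$ is even, and $\alpha$ has at most two corners in its interior, of which at most one differs in colour from $v$.

In the *standard position* for $v$, the vertex $v$ is white and lies on the west side, $w$ is north of it, and $vw$ has level $\frac12$. We call $v$ *prepared* if, in this position, no box of $G$ has height greater than 1.

We call $v$ *late* if, reading $H$ from $v$, every interior vertex of $\beta$ comes before $w$, and $v'$ comes after $w$.

**Lemma 3.6.** (a) If $v$ is mobile, the levels in its standard position satisfy the hypothesis of Lemma 2.3. So that lemma supplies a flip whenever $v$ is not prepared.

(b) At most one of $u$ and $v$ is late.

*Proof of (a).* We use Lemma 1.3. Along $\alpha$ the level starts at $\frac12$, falls by 1 at white corners and rises by 1 at black ones. If $mn$ is odd, all corners are white. If $mn$ is even, $\alpha$ passes at most two corners, and at most one is black. Either way the bounds hold on $\alpha$.

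Going from $v$ along $\beta$, the level first drops to $-\frac32$ and then changes by 1 at each corner. So it is at most $-\frac12$, $\frac12$ and $\frac32$ on the south, east and north sides, respectively. If $\beta$ passes all four corners and returns to the west side, then $\alpha-v$ has no corner. In that case $mn$ is even, the four changes cancel, and the level is $-\frac32$ again.

*Proof of (b).* Suppose that both are late, and let $t$ be the neighbour of $u$ on $\alpha$. Reading $H$ from $v$, we meet $t$, then an interior vertex of $\beta$, then $w$, then $v'$. So the subpaths from $v$ to $t$ and from $v'$ to $u$ are disjoint. But $v,v',t,u$ occur in this order on the boundary, which contradicts planarity. $\square$

**Lemma 3.7.** Let $v$ be mobile and prepared. Then at most three moves, together called a *slide*, replace $v$ by $v'$. The end $u$ stays in place unless $v$ is late, in which case it moves two steps along $\beta$. The height function can be updated so that at most one box of $G$ changes height, by 2, and the edges remaining in $\alpha$ keep their levels.

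*Proof.* Use the standard position for $v$.

*CASE 1: $vw\in H$.* The box $B$ of $G$ on $vw$ has height 1. Its east neighbour has height at most 1, hence 0, so the east side of $B$ is in $H$.

If $w$ is a corner, $H$ begins $v,w,v',v+(1,0)$. The backbite adding the south side of $B$ makes $v'$ an end.

Otherwise the north neighbour of $B$ also has height 0. Then $B$ is switchable, and by Lemma 1.1,
$$H=v,w,v',\dots,w+(1,0),v+(1,0),\dots.$$
The backbites adding the south side of $B$ and then its north side make $v'$ an end.

*CASE 2: $vw\notin H$.* Then $w$ is not a corner, and $wv'\in H$. If $v'$ precedes $w$, the backbite adding $vw$ suffices. Otherwise form the lasso $L,P$ at $vw$, and follow $\beta$ from $v$ to the first vertex of $P$.

If this vertex is not $u$, then $(*)$ gives a port, and we use Lemma 3.3(a). If it is $u$, then $v$ is late. By $(*)$, Lemma 3.3(b) applies, with $q$ and $q'$ the next two vertices after $u$ on $\beta$.

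In every case, the net effect is to toggle the boundary edges passed over by the moving ends, together with the sides of at most one box. Only that box and outer boxes of the passed edges need change height. $\square$

*Proof of Proposition 3.2.* Before each slide, we apply the flips of Lemma 3.6(a) until every end that we might slide is prepared. The count below shows that this terminates. Only then do we test for lateness.

*CASE 1: $mn$ is even.* There are two stages.

The first is needed only if each arc has two corners in its interior. Choose $\alpha$ to contain a corner $\gamma$ of the colour of $v$. Slide $v$ for as long as each arc has two interior corners. Since $v$ cannot step over $\gamma$, it remains mobile. The stage ends at the latest when $v$ reaches $\gamma$, so it has at most $n$ slides.

In the second stage, let $\alpha$ be an arc with at most one interior corner. Its length is odd and less than $2n$. While the length is at least 3, both ends are mobile, and we slide one that is not late. This shortens $\alpha$ by 2. After at most $n$ slides, the ends are adjacent.

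*CASE 2: $mn$ is odd.* There is one stage. Let $\alpha$ be an arc containing $\kappa$. Its length is even and less than $4n$. We proceed as follows while the length is at least 4.

If neither end is $\kappa$, both are mobile, and we slide one that is not late. This shortens $\alpha$ by 2. If one end is $\kappa$, we slide the other. This either shortens $\alpha$, or preserves its length and leaves neither end at $\kappa$.

Throughout, $\alpha$ contains $\kappa$, and at least every second slide shortens it. After at most $4n$ slides it has length 2, as required.

**Bound for Proposition 3.2.** In each stage we use one height function $h$, updated as in Lemma 3.7. Call an end *high* if the height function of its standard position is $h$ plus a constant, and *low* if it is $-h$ plus a constant. Let $\lambda$ be the level of the edge of $\alpha$ at that end. Preparing a high end uses Lemma 2.3 with a greatest height $M\ge\lambda+\frac32$. Preparing a low end is symmetric.

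We choose an integer $c$ so that, throughout the stage, $\lambda\ge c+\frac12$ at every high end that we prepare, and $\lambda\le c-\frac12$ at every low one.

- If $mn$ is even, the ends are both high or both low, and by symmetry we may take them high. Every edge used as $vw$ lies in the initial arc $\alpha$ of the stage. Let $c+\frac12$ be the least level on that arc.
- If $mn$ is odd, one end is high and the other low. Along $\alpha$, from the high end to the low one, the level falls by 1 at each corner. Choose $c$ so that the level is $c+\frac12$ just before $\kappa$ and $c-\frac12$ just after it, on whichever of these two edges lie in $\alpha$. Slides preserve this, and an end at $\kappa$ is never prepared.

Each flip therefore decreases $\Phi=\sum|h-c|$ by at least 2, while each slide increases it by at most 2. By Lemma 1.3, any two levels differ by at most 4. So Lemma 1.4 applies at the start of each stage with $C=5$.

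A stage thus has at most $\frac n2\left(\frac{m^2}4+5(m-1)\right)$ flips, plus one for each slide. There are at most two stages and at most $4n$ slides in all, and each slide takes at most three moves. This gives the stated bound. $\square$

## 4. Conclusion

**Summary of results.** Theorem 2.1 rests on two facts: an extremal box admits a flip (Lemma 2.3), and flat cycles differ on edge-disjoint switchable boxes (Proposition 2.2). All but $O(mn)$ of its moves are flips. Since $m^2n=o(n^2m)$ when $n/m\to\infty$, the bound $n^2m$ is not tight for all large $m$ and $n$, contrary to [1, Conjecture 6.4].

**Role of the boundary.** For cycles, the rectangular shape is used only to keep the levels nearly constant along the boundary. Some such hypothesis is necessary, since other simply connected grid graphs can have distinct Hamiltonian cycles that admit no valid double-switch [2]. The proof does not address connectivity under backbites alone, which is studied for other graphs in [3].
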